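\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{\Large Density Bounds for Discretized Point Patrolling with Large Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In discretized point patrolling, or pinwheel covering, every day must be assigned to a job, and job $i$ may be used at most once in any $a_i$ consecutive days. The density of an instance is $\sum_i 1/a_i$. Mishra, and independently Kawamura and Kobayashi, proved that density $1.264\ldots$ guarantees a schedule. This constant is optimal when small periods are allowed. We show that if every period is at least $m$, then density $1+O((\log m)^{8/3}/m)$ suffices. The same proof shows that pinwheel packing instances of density $1-O((\log m)^{8/3}/m)$ are schedulable. This improves the exponent $3$ recently obtained by Fetik, and gives a corresponding height bound for bamboo garden trimming. We also transfer Fetik's lower bound from packing to covering. Thus the optimal covering bound is $1+g(m)/m$ with $(\log m)^{1-o(1)}\le g(m)\le O((\log m)^{8/3})$.
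\end{abstract}

\section{Introduction.}

A pinwheel instance is a finite list $A=(a_1,\dots,a_N)$ of job periods, and its density is $D(A)=\sum_i 1/a_i$. A schedule assigns one job to every day $t\in\Z$. In the \emph{covering} problem, also called discretized point patrolling, any two days assigned to job $i$ must be at least $a_i$ apart. In the \emph{packing} problem, job $i$ must recur forever in both directions, with consecutive days at most $a_i$ apart. We use the same definitions when the periods are real. A schedule only has to remember a bounded amount of history, so every schedulable instance has a periodic schedule.

A covering schedule requires $D(A)\ge1$, and a packing schedule requires $D(A)\le 1$. Neither condition is sufficient. For integer periods, the optimal sufficient densities are $\sum_{i\ge0}1/(2^i+1)\approx1.264$ for covering \cite{mishra,kk} and $5/6$ for packing \cite{kawamura}. The extremal instances $(2,3,5,9,\dots)$ and $(2,3,x)$ depend on very small periods. Mishra \cite{mishra} leaves open how the bound depends on the minimum period, even asymptotically.

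Let $\gamma_c(m)$ be the infimum of all $\delta$ such that every covering instance with integer periods at least $m$ and density at least $1+\delta$ is schedulable. Define $\gamma_p(m)$ in the same way for packing instances of density at most $1-\delta$. We call these quantities the \emph{density gaps}.

\subsection{Related Work.}

The covering problem was introduced by Kawamura and Soejima \cite{ks}, who conjectured the constant $1.264\ldots$. Frisch, Hann-Caruthers and Vahidi Ferdowsi \cite{fhv} showed that $\gamma_p(m)\to0$. G\k{a}sieniec et al.\ \cite{gasieniec} and Kawamura, Kobayashi and Kusano \cite{kkk} studied the dependence on $m$ and obtained bounds of order $m^{-1/2}$; see also \cite{mrk}. For covering, we know of no earlier upper bound of smaller order.

The closest work is a recent preprint of Fetik \cite{fetik}, who proves for packing that
\[
\Omega\!\left(\frac{\log m}{m(\log\log\log m)^2}\right)\le\gamma_p(m)\le O\!\left(\frac{(\log m)^3}{m}\right).
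\]
His upper bound places periodic visits on a circle and adjusts their phases to cancel Fourier modes of the counting error. Visits with random phases on a circle go back to Kempe, Schulman and Tamuz \cite{kst}. We work in the same framework. We also use the folding of large periods \cite{kawamura,kkk,mishra} and Banaszczyk's vector balancing theorem \cite{banaszczyk}, in the subgaussian form of \cite{gsw}. Our division of the jobs into classes is modeled on determinant maximization in optimal design \cite{kw}.

In bamboo garden trimming (BGT), bamboo $i$ grows by $h_i$ each day, one bamboo is cut to height zero each day, and the goal is to minimize the greatest height. Kleinberg and Mishra \cite{km} gave a polynomial-time approximation scheme. Write $H=\sum_i h_i$ and $x=\max_i h_i/H$. The optimum is at least $H$, and Fetik attains height $(1+O(x\log^3(2/x)))H$ in polynomial time.

\subsection{Contributions.}

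Our main result is an upper bound on both gaps.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all sufficiently large $m$. Let $A$ be an instance whose periods are real numbers at least $m$.
\begin{enumerate}
\item If $D(A)\ge 1+C(\log m)^{8/3}/m$, then $A$ has a covering schedule.
\item If $D(A)\le 1-C(\log m)^{8/3}/m$, then $A$ has a packing schedule.
\end{enumerate}
\end{theorem}

The second result shows that the covering bound is optimal up to the exponent of the logarithm. In particular, $\gamma_c(m)$ is not $O(1/m)$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all sufficiently large $m$,
\[
\gamma_c(m)\ge \frac{c\log m}{m(\log\log\log m)^2}.
\]
\end{theorem}

Theorem~\ref{thm:upper} uses no computer search and does not depend on \cite{fetik}. Theorem~\ref{thm:lower} combines Fetik's packing lower bound with a reflection that turns covering schedules into packing schedules. We do not determine the exact order of either gap, and we make no claim about running time.

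\section{Technical Overview.}

\subsection{The Upper Bound.}

After folding, all periods lie in $[m,2m]$. We take $m$ days as the unit of time and give each job a sequence of real \emph{visits} that respects its period. Sorting all visits produces a schedule. The loss in density is $O(E/m)$ if every short interval contains the right number of visits up to an error $E$.

A job of period $a$ has an increasing \emph{phase} $\theta(t)=t/a+G(t)$. It is visited when its phase crosses one of a sequence of \emph{marks} spaced about one apart. If the marks are shifted uniformly at random, the visits have expected density $\theta'$. Fixing the marks creates an error, which jobs that are not yet fixed can cancel through their perturbations $G$. This is cheap for a job at frequencies near the multiples of $1/a$. We arrange the jobs in $O(\log m)$ classes so that later classes can cancel the error of earlier ones.

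Each class has $O(\log m)$ dyadic frequency bands to deal with. With independent shifts, the error can be canceled at all times at a cost of $O(\log m)$ per class and band. This accounts for three logarithms.

We reduce the last factor. The shift is written as a sum of signed digits, each of which may change from time to time. At a cost of $b^{-2}$ per band there are enough digits for vector balancing to shrink the error by a factor $b$. The cost of canceling it then falls to $b\log m$. The two costs agree at $b=(\log m)^{-1/3}$.

One part of the error cannot be balanced, namely the interaction of a coarse digit with the fine oscillations of $G$. This part is proportional to $G'$, which already has size at most $b$. We show that it is as concentrated under balanced signs as under independent ones.

\subsection{The Lower Bound.}

Write a covering schedule in rows of length $M$. A job of period $M+d$ moves at least $d$ columns to the right from one row to the next. In the mirror image it moves at least $d$ columns to the left, as a packing job of period $M'-d$ must do in rows of length $M'$. The mirror image is a consistent schedule when $M+M'$ is a multiple of the period of the original schedule.

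\subsection{Notation and Tools.}

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\lesssim X$. Choose powers of two $L\in[m^3,2m^3)$ and $2^J\in[m,2m)$, and put
\[
b=(\log m)^{-1/3},\qquad q=c_0/\log m=c_0b^3,\qquad \Lambda=(\log m)/q .
\]
The constant $c_0\in(0,1]$ is chosen in Section~\ref{sec:main}. Until then, implied constants are absolute and do not depend on $c_0$.

Let $e(x)=\exp(2\pi i x)$. For an $L$-periodic function $g$ and $\xi\in L^{-1}\Z$, let $\hat g(\xi)=\int_0^L g(t)e(-\xi t)\,dt$. An integral $d\xi$ means $L^{-1}$ times the sum over these frequencies. For a multiplier $\mu$, let $\mu[g]$ be the function with transform $\mu\hat g$.

Fix a smooth even function $\psi$ with values in $[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $-2\le k\le\log_2L$, let $\Pi_k$ have multiplier $\chi_k(\xi)=\psi(2^{-k}\xi)-\psi(2^{1-k}\xi)$. Let $\Pi_\lo$ and $\Pi_\hi$ have multipliers $\psi(8\xi)$ and $1-\psi(\xi/L)$. These operators sum to the identity. Put
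\[
\Omega_k=\{2^{k-2}\le|\xi|\le2^{k+2}\},\qquad \Omega=\textstyle\bigcup_k\Omega_k .
\]
The sets $\Omega_k$ have bounded overlap, and $\int_\Omega d\xi/|\xi|\lesssim\log m$.

\begin{fact}[Bansal, Dadush, Garg and Lovett \cite{gsw}]\label{fact:gsw}
Let $v_1,\dots,v_n$ be vectors of norm at most $1$ in a Euclidean space. There is a distribution on signs $\zeta\in\{\pm1\}^n$ such that $\E\exp\langle y,\sum_i\zeta_iv_i\rangle\le\exp(20\|y\|^2)$ for every vector $y$.
\end{fact}

\begin{fact}[cf.\ Gallagher \cite{gallagher}]\label{fact:gal}
Let $1/L\le\delta\le1$, and cut the circle $\mathbb{R}/L\Z$ into arcs $Q$ of length $\asymp1/\delta$. For every frequency interval $B$ of length at most $\delta$,
\[
\int_B|\hat g|^2d\xi\lesssim\delta\sum_Q\Big(\int_Q|g|\Big)^2 .
\]
\end{fact}

To prove Fact~\ref{fact:gal}, convolve $g$ with a kernel of modulus $O(\delta(1+\delta|t|)^{-2})$ whose transform is at least $1$ on $B$. Then apply Parseval's identity and Young's inequality.

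\section{From Visits to Schedules.}

Sections~\ref{sec:classes}--\ref{sec:main} prove the following proposition. The sign $\sigma$ is $+1$ for covering and $-1$ for packing.

\begin{proposition}\label{prop:visits}
Let $m$ be large, let $a_1,\dots,a_N\in[1,2]$ with $N\le4m$, and let $\sigma\in\{\pm1\}$. There are real numbers $x_{i,n}$, for $n\in\Z$, and positive integers $M_i$ such that
\[
x_{i,n+M_i}=x_{i,n}+L,\qquad \sigma(x_{i,n+1}-x_{i,n}-a_i)\ge0 .
\]
Moreover, every interval of length $y\le2$ contains $y\sum_i1/a_i+O((\log m)^{8/3})$ of these points, counted with multiplicity.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first fold all periods into $[m,2m]$. Process the ranges $(2^rm,2^{r+1}m]$, $r\ge1$, from the top down. Sort the periods in the current range and pair consecutive ones.

For covering, replace a pair $a\le a'$ by one job of period $a'/2$, and discard an unpaired job. For packing, replace the pair by one job of period $a/2$, and lower an unpaired period to $2^rm$. The two jobs of a pair can alternate on the days of their replacement, so a schedule for the new instance gives one for the old. By telescoping, the range changes the density by at most $2/(2^rm)$. The total change is at most $2/m$.

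In the covering case, also delete jobs for as long as the density stays at least $1+(C(\log m)^{8/3}-2)/m$. In both cases the density is now at most $2$, so at most $4m$ jobs remain. Divide their periods by $m$ and call the results $a_i$. With $\Sigma=\sum_i1/a_i$, we have
\[
\sigma(\Sigma-m)\ge C(\log m)^{8/3}-2 .
\]

Apply Proposition~\ref{prop:visits}, sort all visits, and assign them to consecutive days. For covering, consecutive visits of job $i$ are at least $a_i$ apart. Their days therefore differ by at least $a_i\Sigma-O((\log m)^{8/3})$, which is at least $ma_i$ if $C$ is large. For packing, the sequence $x_{i,n}$ runs from $-\infty$ to $+\infty$ and never advances by more than $a_i$. Visits of job $i$ that are consecutive in sorted order are thus at most $a_i$ apart. Their days differ by at most $a_i\Sigma+O((\log m)^{8/3})\le ma_i$.
\end{proof}

\begin{corollary}
As $x=\max_ih_i/H$ tends to zero, every BGT instance has a schedule of height at most $(1+O(x\log^{8/3}(1/x)))H$.
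\end{corollary}

\begin{proof}
Let $m=\lfloor1/x\rfloor$ and $\delta=C(\log m)^{8/3}/m$. The periods $H/((1-\delta)h_i)$ are at least $m$ and have density $1-\delta$. A packing schedule for them keeps every height at most $H/(1-\delta)$.
\end{proof}

\section{Dividing the Jobs into Classes.}\label{sec:classes}

Fix the periods of Proposition~\ref{prop:visits}. For $0\le j\le J$ and $\xi\in\Omega$, define
\[
\eps_j=2^{j-J},\quad \beta_j(\xi)=\min(1,\eps_j|\xi|),\quad d_i(\xi)=\operatorname{dist}(a_i\xi,\Z),\quad u_{i,j}=\frac{\beta_j}{(\beta_j+d_i)^2}.
\]
The weight $u_{i,j}$ describes the frequencies that job $i$ can cancel if it is placed in class $j$. Given classes $\cA_0,\dots,\cA_J$, the \emph{profile} available to class $j$ is
\begin{equation}\label{eq:profile}
P_j(\xi)=\Lambda|\xi|+\sum_{c>j}2^{j-c}\sum_{i\in\cA_c}u_{i,c}(\xi).
\end{equation}
The term $\Lambda|\xi|$ stands for a share of the error that will be left uncanceled.

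\begin{lemma}\label{lem:classes}
The jobs can be partitioned into classes so that, for every $j$:
\begin{enumerate}
\item[(a)] $\eps_j|\cA_j|\lesssim\Lambda$;
\item[(b)] $\displaystyle\int_\Omega\frac{d\xi}{(\beta_j+d_i)^2P_j}\lesssim q$ for every $i\in\cA_j$;
\item[(c)] $\sum_{i\in\cA_j}u_{i,j}\lesssim P_j$ on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $[1,2]$ into dyadic intervals of length $\eps_j$, called $j$-cells. If $a_i$ and $a_{i'}$ lie in the same $j$-cell, then $|d_i-d_{i'}|\le\beta_j$, so $u_{i,j}\asymp u_{i',j}$. Note also that $\int_\Omega d\xi/(\Lambda|\xi|)\lesssim q$.

\medskip\noindent\textbf{Step 1: preliminary classes.}
We choose classes $\cA'_J,\cA'_{J-1},\dots$, with profiles $P'_j$ defined as in \eqref{eq:profile}. We maintain that, just before $\cA'_j$ is chosen, every unplaced job satisfies (b) with $P'_j$ in place of $P_j$. This holds for $j=J$, since $\beta_J\ge1/16$.

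For $j\ge1$, let $R$ be the set of unplaced jobs. Let $Y\subseteq R$ contain one job from every $j$-cell that meets $R$. For $Y\subseteq S\subseteq R$ put $Q_S=P'_j+\sum_{i\in S}u_{i,j}$. Then $u_{i,j}\lesssim Q_S$ for all $i\in R$. Let $\cA'_j$ be a set $S$ that maximizes
\[
\int_{\Omega'}\frac{\log Q_S}{\beta_j}\,d\xi-q|S|,\qquad \Omega'=\{\xi\in\Omega:\beta_j<1\}.
\]
We compare $S$ with the sets obtained by adding or removing one job, and use $\log(1+x)\asymp x$ for bounded $x\ge0$. The quantity
\[
\int_{\Omega'}\frac{u_{i,j}}{\beta_jQ_S}\,d\xi
\]
is then $\lesssim q$ for $i\in R\setminus S$, and $\gtrsim q$ for $i\in S\setminus Y$.

The first bound preserves the invariant. Indeed, $\Omega\setminus\Omega'$ contributes only $O(q)$, and we have $P'_{j-1}\ge Q_S/2$ and $\beta_{j-1}\ge\beta_j/2$. Summing the second bound gives
\[
q|S\setminus Y|\lesssim\int_{\Omega'}\frac{d\xi}{\beta_j}\lesssim\frac{\log m}{\eps_j}.
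\]
Since $|Y|\le1/\eps_j$, we get $\eps_j|\cA'_j|\lesssim\Lambda$. The jobs left at the end form $\cA'_0$, and $\eps_0|\cA'_0|\le4$.

\medskip\noindent\textbf{Step 2: promotion.}
Let $B_0=\cA'_0$. For $j=0,\dots,J-1$, promote $\lfloor r/8\rfloor$ jobs from each $j$-cell that contains $r$ jobs of $B_j$. The other jobs of $B_j$ form $\cA_j$. The promoted jobs and $\cA'_{j+1}$ form $B_{j+1}$. Finally, let $\cA_J=B_J$.

We have $\eps_{j+1}|B_{j+1}|\le\eps_{j+1}|\cA'_{j+1}|+\eps_j|B_j|/4$, which gives (a). In each $j$-cell, $\cA_j$ has at least $7/8$ as many jobs as $\cA'_j$, so $P_j\gtrsim P'_j$. Every job of $\cA_j$ was unplaced just before $\cA'_j$ was chosen. This gives (b).

For (c), let $j<J$, and suppose that a $j$-cell contains $r>0$ jobs of $B_j$. Its parent cell contains a job of $\cA'_{j+1}$, by the choice of $Y$. The parent thus contains at least $1+\lfloor r/8\rfloor$ jobs of $B_{j+1}$, and at least $7r/64$ jobs of $\cA_{j+1}$. Since $u_{i,j}\lesssim u_{i,j+1}$, part (c) follows. For $j=J$, it follows from (a) and $u_{i,J}\le16$.
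\end{proof}

\section{Fixing the Visits of One Class.}\label{sec:round}

Fix a class $\cA_j$. Write $\eps,\beta,P$ for $\eps_j,\beta_j,P_j$, and put
\[
\rho=\eps b,\qquad \delta_k=\min(1,\eps2^k).
\]
Thus $\beta\asymp\delta_k$ on $\Omega_k$. When discussing one job we omit its index and write $u=\beta/(\beta+d)^2$.

Each job of the class comes with a phase $\theta(t)=t/a+G(t)$, where $G$ is a real $L$-periodic trigonometric polynomial. Let $\Delta G(t)=G(t+a)-G(t)$ and
\[
b_k=\max\big(\|\Pi_kG'\|_\infty,\ \|\Pi_k\Delta G\|_\infty/\eps\big).
\]
We call the phase \emph{admissible} if
\[
\|G'\|_\infty\le b,\qquad\|\Delta G\|_\infty\le\rho,\qquad\textstyle\sum_kb_k^2\le b^2 .
\]
All phases in this section are admissible. In particular, $1/4\le\theta'\le2$.

A positive Lipschitz function $\Gamma$ on $\Omega$ is \emph{slow} if $|\Gamma'|\lesssim\Gamma/\beta$ almost everywhere. A slow function varies by a bounded factor on subintervals of $\Omega_k$ of length $\delta_k$. The functions $|\xi|$, $P$, and $\beta_c$, $\beta_c+d_i$ for $c\ge j$ are slow, as are their products and quotients. A Lipschitz multiplier $\mu$ with $\mu(-\xi)=\overline{\mu(\xi)}$ has \emph{envelope} $\Gamma$ if $\Gamma$ is slow and $|\mu|+\beta|\mu'|\lesssim\Gamma$ on $\Omega$. We put
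\[
\|\Gamma\|_P^2=\int_\Omega\Gamma^2P\,d\xi .
\]

\subsection{Marks and Digits.}

Let $w_s=2^{-\lceil s/2\rceil-1}$ for $s\ge0$. Let $\varphi_s$ be the density of $\sum_{s'>s}\pm w_{s'}$ with independent uniform signs. The odd and the even indices each contribute a uniform variable on a centered interval of length $\asymp w_s$. Hence $\varphi_s$ is supported in an interval of length $O(w_s)$, and
\[
\varphi_s\lesssim w_s^{-1},\qquad|\varphi_s'|\lesssim w_s^{-2},\qquad \varphi_{s-1}(y)=\tfrac12\big(\varphi_s(y-w_s)+\varphi_s(y+w_s)\big).
\]
Also $\varphi_0(y)=\max(0,1-|y|)$, so $\sum_{n\in\Z}\varphi_0(y-n)=1$.

The digits are chosen in stages $s=1,\dots,2J$. To decide how often a digit may change, define for each job
\[
r_{s,k}=2^kw_s,\qquad q_k=\int_{\Omega_k}\frac{d\xi}{(\beta+d)^2P},\qquad h_s=\sum_k\delta_kq_k\min\big(r_{s,k}^{-1/2},r_{s,k}^{-3/2}\big).
\]
Lemma~\ref{lem:classes}(b) gives $\sum_kq_k\lesssim q$. Let $T_s$ be the largest power of two not exceeding $\max(1,b^2/h_s)$. Since $h_s$ is nondecreasing in $s$, $T_s$ is nonincreasing. We have $(T_s-1)h_s\le b^2$ and $1/T_s\le2h_s/b^2$. Therefore
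\begin{equation}\label{eq:cost}
\sum_s\frac{w_s}{T_s}\lesssim\frac1{b^2}\sum_k\delta_k2^{-k}q_k\sum_s\min\big(r_{s,k}^{1/2},r_{s,k}^{-1/2}\big)\lesssim\frac{\eps q}{b^2}\le\rho .
\end{equation}

We now reserve room for the digits to change. For $n\ge1$ let
\[
p_n=\rho+\sum_{s:\,T_s\mid n}2w_s,\qquad y_0=0,\qquad y_n=y_{n-1}+1+\sigma p_n .
\]
We have $p_n\le3$, and by \eqref{eq:cost} the average of $p_1,\dots,p_n$ is $O(\rho)=o(1)$. We can therefore choose $M\asymp L$ and reset $p_M$ to a value in $[3,7]$ so that $y_M=L/a$. Keep $p_1,\dots,p_M$ and extend them $M$-periodically.

For every set $I$ of consecutive integers in $[1,M)$ and every $y>0$,
\begin{equation}\label{eq:jumps}
\sum_{n\in I}\min(1,yp_n)\lesssim y\rho|I|+\min\big(1,y\max_{n\in I}p_n\big).
\end{equation}
Indeed, a stage with $T_s\le|I|$ has at most $2|I|/T_s$ multiples of $T_s$ in $I$, and the stages with $T_s>|I|$ together affect at most one index. Taking $y=1$ shows that $\sum_{n\in I}p_n\lesssim\rho|I|+1$ for every interval $I$ of integers.

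The \emph{segments} of stage $s$ are the subsets of $\{0,\dots,M-1\}$ on which $\lfloor n/T_s\rfloor$ is constant. Segments of later stages refine those of earlier stages. Each segment of each stage receives a sign. Each job also receives an independent uniform offset $U\in[0,L/a)$. The marks after stage $s$ are
\[
z_{n,s}=U+y_n+\sum_{1\le s'\le s}w_{s'}\zeta_{s'}(n),\qquad 0\le n<M,
\]
where $\zeta_{s'}(n)$ is the sign of the stage-$s'$ segment containing $n$. Extend them by $z_{n+M,s}=z_{n,s}+L/a$. Whatever the signs,
\begin{equation}\label{eq:marks}
\rho\le\sigma(z_{n,s}-z_{n-1,s}-1)\le2p_n .
\end{equation}
Put $x_{n,s}=\theta^{-1}(z_{n,s})$. Since $\theta(t+a)-\theta(t)=1+\Delta G(t)$ and $|\Delta G|\le\rho$,
\begin{equation}\label{eq:gaps}
0\le\sigma(x_{n,s}-x_{n-1,s}-a)\lesssim p_n .
\end{equation}
In particular, the points $x_{n,s}$ in any interval of length $y\ge1$ have their indices in an interval of length $O(y)$.

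After stage $s$, visit $n$ is represented by the probability density
\[
f_{n,s}(t)=\varphi_s(\theta(t)-z_{n,s})\,\theta'(t).
\]
For an interval $I\subseteq\{0,\dots,M-1\}$, let $f_{I,s}$ be the $L$-periodization of $\sum_{n\in I}f_{n,s}$. Write $f_s$ when $I$ is the whole range. For a stage-$s$ segment $I$, let $v_I$ be half the difference between the values of $f_{I,s}$ for the signs $+1$ and $-1$. It depends only on $U$ and the earlier signs, and
\[
f_s-f_{s-1}=\sum_I\zeta_Iv_I .
\]

\subsection{Estimates for One Job.}

The next three lemmas are proved in Appendix~\ref{app}. Put
\[
\eta_{s,k}=\min(1,b_k+1/r_{s,k}),\qquad R_kg=(\delta_k+1)\Pi_kg-(\Pi_kg)(\cdot+a).
\]
The multiplier of $R_k$ is $(\delta_k+1-e(a\xi))\chi_k$, and $|\delta_k+1-e(a\xi)|\asymp\beta+d$ on $\Omega_k$. The first lemma says that each visit nearly cancels the next under $R_k$.

\begin{lemma}\label{lem:arcs}
Cut the circle into arcs $Q$ of length $\asymp1/\delta_k$. For all values of the signs:
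\begin{enumerate}
\item[(a)] $\int_Q|R_kf_{I,s}|\lesssim\eta_{s,k}$ for every index interval $I$, every arc $Q$ and every $U$.
\item[(b)] For a stage-$s$ segment $I$ and every $U$, we have $\int_Q|R_kv_I|\lesssim\eta_{s,k}$ and
\[
\int_0^L|R_kv_I|\lesssim\eta_{s,k}\big(\delta_k(T_s-1)+\min(1,r_{s,k})\big).
\]
\item[(c)] With the signs held fixed and $U$ uniform, $\E|R_kf_s(t)|\lesssim\eta_{s,k}\delta_k$ for every $t$.
\end{enumerate}
\end{lemma}

Let $\E_\ind$ denote expectation when all signs are uniform and independent of each other and of the offsets.

\begin{lemma}\label{lem:pair}
If $\mu$ has envelope $\Gamma$, then for every $t$ and every index interval $I$,
\[
|\mu[\Pi_kf_{I,s}](t)|\lesssim\eta_{s,k}\int_{\Omega_k}\frac{\Gamma}{\beta+d}\,d\xi,\qquad
\E_\ind|\mu[\Pi_kf_s](t)|^2\lesssim\eta_{s,k}^2\int_{\Omega_k}\Gamma^2u\,d\xi .
\]
\end{lemma}

\begin{lemma}\label{lem:low}
Let $\pi(t)=\sum_{n\in\Z}p_n(1+|t-x_{n,0}|)^{-4}$. Then $\pi(t)\lesssim1$ and $\E\pi(t)\lesssim\rho$. Moreover, for all values of the signs,
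\[
|f_0-\theta'|+|\Pi_\lo(f_{2J}-f_0)|\lesssim\pi .
\]
\end{lemma}

\subsection{Choosing the Signs.}

We now restore the job index. The error of the class is
\[
Z=\sum_{i\in\cA_j}\sum_k\Pi_k(f_{i,2J}-f_{i,0}).
\]

\begin{proposition}\label{prop:round}
The signs can be chosen at random, after the offsets, so that the following holds. For every $\mu$ with envelope $\Gamma$ and every $t$, with probability at least $1-m^{-10}$,
\[
|\mu[Z](t)|\lesssim b\sqrt{\log m}\,\|\Gamma\|_P .
\]
\end{proposition}

\begin{proof}
Call stage $s$ \emph{early} for job $i$ and band $k$ if $1/r_{s,k}<b_{i,k}$, and \emph{late} otherwise. The early stages are $1,\dots,s_{i,k}$ for some $s_{i,k}\ge0$. Accordingly, $\mu[Z](t)=X+X'$, where
\[
X=\sum_{i,k}\mu[\Pi_k(f_{i,s_{i,k}}-f_{i,0})](t),\qquad X'=\sum_{i,k}\mu[\Pi_k(f_{i,2J}-f_{i,s_{i,k}})](t).
\]

\medskip\noindent\textbf{Step 1: the distribution of the signs.}
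Fix the offsets and the signs before stage $s$. Let $W_{s,k}=\max(r_{s,k},1/r_{s,k})^{1/2}$. Give tuples $(g_k)_k$ of real functions, with $\hat g_k$ supported in $\Omega_k$, the Euclidean norm
\[
\|(g_k)\|^2=\sum_kW_{s,k}\int_{\Omega_k}\frac{|\hat g_k|^2}{P}\,d\xi .
\]
For a stage-$s$ segment $I$ of any job, let $V_I$ be the tuple whose $k$th entry is $\Pi_kv_I$ if the stage is late for this job and band, and $0$ otherwise.

Cut $\Omega_k$ into intervals of length $\asymp\delta_k$ and apply Fact~\ref{fact:gal} to $R_kv_I$ on each. By Lemma~\ref{lem:arcs}(b) and the slowness of $P$ and $\beta+d$,
\[
\int_{\Omega_k}\frac{|\widehat{\Pi_kv_I}|^2}{P}\,d\xi\lesssim\eta_{s,k}^2\big(\delta_k(T_s-1)+\min(1,r_{s,k})\big)q_k .
\]
At a late stage, $\eta_{s,k}\le2\min(1,1/r_{s,k})$. Hence
\[
\|V_I\|^2\lesssim(T_s-1)h_s+\sum_kq_k\lesssim b^2 .
\]
Let $C'$ be a constant with $\|V_I\|\le C'b$, and let $\mathbf e_I$ be new orthonormal vectors. Choose the stage-$s$ signs of all jobs together by applying Fact~\ref{fact:gsw} to the vectors $(V_I/(C'b),\mathbf e_I)/\sqrt2$. Conditionally on the past, we then have
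\begin{equation}\label{eq:subg}
\E\exp\Big\langle y,\sum_I\zeta_IV_I\Big\rangle\le\exp(40C'^2b^2\|y\|^2),\qquad
\E\exp\sum_Iy_I\zeta_I\le\exp\Big(40\sum_Iy_I^2\Big)
\end{equation}
for all tuples $y$ and all real numbers $y_I$. This distribution does not depend on $\mu$ or $t$.

\medskip\noindent\textbf{Step 2: the late stages.}
The contribution of stage $s$ to $X'$ is the functional $(g_k)\mapsto\sum_k\mu[g_k](t)$ applied to $\sum_I\zeta_IV_I$. This functional has squared norm $O(\sum_kW_{s,k}^{-1}\int_{\Omega_k}\Gamma^2P\,d\xi)$. Since $\sum_sW_{s,k}^{-1}\lesssim1$, the first bound in \eqref{eq:subg}, applied stage by stage, gives
\begin{equation}\label{eq:late}
\E e^{\lambda X'}\le\exp\big(O(\lambda^2b^2\|\Gamma\|_P^2)\big)\qquad\text{for all real }\lambda .
\end{equation}

\medskip\noindent\textbf{Step 3: the early stages under independent signs.}
Let $X_i$ be the contribution of job $i$ to $X$. Let $X_{i,I}$ be the contribution of its visits with indices in an interval $I$. Only bands with $s_{i,k}\ge1$ contribute, and for these $\eta_{s,k}\le2b_{i,k}$ at both $s=0$ and $s=s_{i,k}$. Lemma~\ref{lem:pair}, Cauchy--Schwarz and Lemma~\ref{lem:classes}(b) give
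\begin{equation}\label{eq:sup}
|X_{i,I}|\lesssim b\int_\Omega\frac{\Gamma}{\beta+d_i}\,d\xi\lesssim b\sqrt q\,\|\Gamma\|_P .
\end{equation}
By Lemma~\ref{lem:pair}, Minkowski's inequality and $\sum_kb_{i,k}^2\le b^2$,
\[
\E_\ind X_i^2\lesssim\Big(\sum_kb_{i,k}\Big(\int_{\Omega_k}\Gamma^2u_{i,j}\,d\xi\Big)^{1/2}\Big)^2\lesssim b^2\int_\Omega\Gamma^2u_{i,j}\,d\xi .
\]
Lemma~\ref{lem:classes}(c) now gives $\sum_i\E_\ind X_i^2\lesssim b^2\|\Gamma\|_P^2$. Also $\E_\ind X_i=0$.

\medskip\noindent\textbf{Step 4: comparison with independent signs.}
Let $B=O(b\sqrt q\,\|\Gamma\|_P)$ be the bound in \eqref{eq:sup}, and let $|\lambda|\le1/(120B)$. Define
\[
Y_s=\E_\ind\big[e^{120\lambda X}\bigm|\text{offsets and signs of stages}\le s\big]^{1/120}.
\]
Fix the offsets and the signs before stage $s$. Because segments are nested, the contributions $X_{i,I}$ of different stage-$s$ segments depend on disjoint sets of the remaining signs. So $Y_s^{120}$ is a product over these segments of factors $\exp(c_I+y_I\zeta_I)$, with $|y_I|\le120|\lambda|B\le1$. Averaging each sign uniformly gives $Y_{s-1}^{120}$. Therefore
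\[
\frac{Y_s}{Y_{s-1}}=\exp\Big(\frac1{120}\sum_I(y_I\zeta_I-\log\cosh y_I)\Big).
\]
We have $\log\cosh y\ge y^2/3$ for $|y|\le1$, and $40/120^2=1/360$. By the second bound in \eqref{eq:subg}, $Y_s$ is a supermartingale under the actual distribution of the signs. Using Jensen's inequality and $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\begin{equation}\label{eq:early}
\E e^{\lambda X}=\E Y_{2J}\le\E Y_0\le\prod_i\big(\E_\ind e^{120\lambda X_i}\big)^{1/120}\le\exp\big(O(\lambda^2b^2\|\Gamma\|_P^2)\big).
\end{equation}

Since $q\log m\le1$, we may take $\lambda=\pm c\sqrt{\log m}/(b\|\Gamma\|_P)$ for a small absolute constant $c$. Markov's inequality applied to \eqref{eq:late} and \eqref{eq:early} completes the proof.
\end{proof}

\section{An Improved Density Bound.}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:visits}]
Take the classes of Lemma~\ref{lem:classes} and process them in the order $j=0,\dots,J$. Let $Z_j$ be the error of class $j$. For $i\in\cA_c$ and $j<c$, put
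\[
\alpha_{i,j}=2^{j-c}u_{i,c}/P_j,\qquad\text{and let}\qquad\alpha_{*,j}=\Lambda|\xi|/P_j .
\]
For each $j$ these multipliers sum to $1$, by \eqref{eq:profile}. Define the perturbation of job $i\in\cA_c$ as the periodic function of mean zero with
\[
G_i'=-\sum_{j<c}\alpha_{i,j}[Z_j].
\]
It depends only on earlier classes. We show by induction that the phases are admissible.

\medskip\noindent\textbf{Step 1: the outcome for class $j$.}
Suppose that the phases of class $j$ are admissible. We apply Proposition~\ref{prop:round} to three families of multipliers.
\begin{enumerate}
\item For each $i\in\cA_c$ with $c>j$, take $\alpha_{i,j}$ and $\alpha_{i,j}(e(a_i\xi)-1)/(2\pi\sqrt{-1}\,\xi\eps_c)$. Up to sign, these give the contributions of $Z_j$ to $G_i'$ and $\Delta G_i/\eps_c$. Since $|e(a_i\xi)-1|\lesssim d_i$ and $\eps_c|\xi|\ge\beta_c\ge\beta_j$, both have envelope
\[
\Gamma=\frac{2^{j-c}}{(\beta_c+d_i)P_j}.
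\]
As $P_j\ge2^{j-c}P_c$, Lemma~\ref{lem:classes}(b) gives $\|\Gamma\|_{P_j}^2\lesssim2^{j-c}q$.
\item Take the products of the preceding multipliers with each $\chi_k$. They have envelopes $\Gamma_k=\Gamma\cdot\min(|\xi|2^{-k},2^k/|\xi|)$, and $\sum_k\|\Gamma_k\|_{P_j}^2\lesssim2^{j-c}q$.
\item Take $\alpha_{*,j}/(2\pi\sqrt{-1}\,\xi)$, which gives a primitive of $\alpha_{*,j}[Z_j]$. It has envelope $\Lambda/P_j$, whose squared norm is at most $\Lambda\int_\Omega d\xi/|\xi|\lesssim\Lambda\log m$.
\end{enumerate}
There are $O(m\log m)$ multipliers in all. Each output has frequencies at most $2L$ in absolute value. By Bernstein's inequality, its supremum is at most twice its maximum over a grid of $O(L^2)=O(m^6)$ points. By a union bound, with probability $1-o(1)$ the estimate of Proposition~\ref{prop:round} holds for all these multipliers and all $t$.

The functions $\pi_i$ of Lemma~\ref{lem:low} are independent and bounded, and each varies by a bounded factor on unit intervals. A Chernoff bound at the integer points of the circle shows that, with probability $1-o(1)$,
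\begin{equation}\label{eq:pi}
\sum_{i\in\cA_j}\pi_i(t)\lesssim\eps_jb|\cA_j|+\log m\lesssim b\Lambda\qquad\text{for all }t .
\end{equation}
We fix an outcome with all these properties and pass to the next class.

\medskip\noindent\textbf{Step 2: admissibility.}
Let $i\in\cA_c$. By the first two families and Minkowski's inequality, each of $\|G_i'\|_\infty$, $\|\Delta G_i\|_\infty/\eps_c$ and $(\sum_kb_{i,k}^2)^{1/2}$ is
\[
\lesssim b\sqrt{q\log m}\sum_{j<c}2^{(j-c)/2}\lesssim\sqrt{c_0}\,b .
\]
The implied constant does not depend on $c_0$. We now fix $c_0$ small enough that all three quantities are at most $b$. This completes the induction, and from now on $\Lambda\asymp(\log m)^2$.

\medskip\noindent\textbf{Step 3: the counting error.}
Let $F=\sum_if_{i,2J}$. By construction, $\sum_i\theta_i'=\sum_i1/a_i-\sum_j(1-\alpha_{*,j})[Z_j]$. Hence
\[
F-\sum_i\frac1{a_i}=\sum_j\alpha_{*,j}[Z_j]+\sum_i\big(f_{i,0}-\theta_i'+\Pi_\lo(f_{i,2J}-f_{i,0})\big)+\sum_i\Pi_\hi(f_{i,2J}-f_{i,0}).
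\]
Integrate over an interval of length at most $3$, and consider the three sums in turn.
\begin{itemize}
\item The first contributes $O(Jb\sqrt\Lambda\log m)$, by the third family in Step 1.
\item The second contributes $O(Jb\Lambda)$, by Lemma~\ref{lem:low} and \eqref{eq:pi}.
\item The third contributes $O(m^2/L)$. Indeed $f_{i,s}\lesssim m$, and the integral of $\Pi_\hi g$ over any interval is $O(\|g\|_\infty/L)$.
\end{itemize}
The total is $O(b(\log m)^3)=O((\log m)^{8/3})$.

Take the points $x_{n,2J}$ of each job as its visits. They have the required gaps by \eqref{eq:gaps}. The density representing each visit is supported within $O(1/m)$ of it. The number of visits in an interval thus lies between the integrals of $F$ over that interval shrunk and enlarged by $O(1/m)$. Since $\sum_i1/a_i\le4m$, the proposition follows.
\end{proof}

\section{A Lower Bound for Pinwheel Covering.}

We use the following consequence of Fetik's theorem.

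\begin{fact}[{Fetik \cite[Theorem 3]{fetik}}]\label{fact:fetik}
There is an absolute $c>0$ with the following property. For every sufficiently large integer $W$ and every integer $m'\ge W$, some packing instance with integer periods in $[m',m'+W]$ and density at most
\[
1-\frac{c\log W}{m'(\log\log\log W)^2}
\]
is unschedulable.
\end{fact}

\begin{lemma}\label{lem:reflect}
Let $W$ and $M\ge4W^2$ be positive integers, and let $0<K\le W$. Suppose that for every sufficiently large integer $M'$ there is an unschedulable packing instance with integer periods in $[M'-W,M']$ and density at most $1-K/M'$. Then there is an unschedulable covering instance with integer periods in $[M,M+W]$ and density at least $1+(K-2)/M$.
\end{lemma}

\begin{proof}
Take such a packing instance for $M'=k!-M$, where $k$ is large. Write its periods as $M'-\ell_i$. For $0\le\ell\le W$, let $N_\ell$ be the number of jobs with $\ell_i\ge\ell$. Put $v=\sum_i\ell_i/(M'-\ell_i)$ and $g=\lfloor K+v\rfloor$. The density bound gives
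\[
N_0+v\le M'-K,\qquad \sum_{\ell\ge1}\frac{N_\ell}{M'}\le v\le W,\qquad g\le2W .
\]
Define
\[
n_0=M+g,\qquad n_\ell=\min\big(n_0,\lceil MN_\ell/M'\rceil+g+1\big)\quad(1\le\ell\le W).
\]
Let $A_k$ be the covering instance with periods in $[M,M+W]$ that has exactly $n_\ell$ jobs of period at least $M+\ell$. Since $1/(M+\ell)\ge1/M-\ell/M^2$,
\[
M\cdot D(A_k)\ge n_0-\frac1M\sum_{\ell\ge1}n_\ell\ge M+g-v-\frac{W(g+2)}M\ge M+K-2 .
\]
There are only finitely many possibilities for $A_k$, so one instance $A$ occurs for infinitely many $k$. We claim that $A$ is unschedulable.

Suppose that $A$ has a schedule $S$, which we may take to have a period $T$. Let $t+M+\delta(t)$ be the next day after $t$ that is assigned to the job $S(t)$. If this job has period $M+\ell$, then $\delta(t)\ge\ell$. The successor map $t\mapsto t+M+\delta(t)$ is a bijection of $\Z$.

We will count orbits as follows. Let $t\mapsto t+h(t)$ be a bijection of $\Z$, with $h$ positive and $T$-periodic. Then the number of orbits in an invariant $T$-periodic set $X$ is the mean of $h\mathbf 1_X$. Indeed, each orbit crosses every half-integer exactly once, and we may average over the half-integers. The successor map has at most $M+g$ orbits, so $\delta$ has mean at most $g$.

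Choose $k$ with $A_k=A$, so large that $T$ divides $k!$ and $M'>\max(gM,\max_t\delta(t))$. Define
\[
\tau(t)=t+M'-\delta(-t).
\]
Since $M'\equiv-M\pmod T$, we have $-\tau(t)\equiv-t+M+\delta(-t)\pmod T$. Thus $\tau$ induces a bijection modulo $T$. It commutes with translation by $T$, so it is a bijection of $\Z$. Also, $S(-t)$ is constant on each of its orbits. Say that an orbit has type $\ell$ if this job has period $M+\ell$. The steps of such an orbit lie between $1$ and $M'-\ell$.

We claim that there are at least $N_\ell$ orbits of type at least $\ell$. The total number of orbits is at least $M'-g\ge N_0$, which settles the case $n_\ell=n_0$. Suppose that $n_\ell<n_0$. Each job occupies at most a fraction $1/M$ of the days of $S$. The jobs of period at least $M+\ell$ therefore occupy a fraction at least
\[
1-\frac{n_0-n_\ell}M\ge\frac{N_\ell}{M'}+\frac1M .
\]
They account for at least $N_\ell+M'/M-g\ge N_\ell$ orbits of $\tau$, as claimed.

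Taking the packing jobs in decreasing order of $\ell_i$, we can now give each job its own orbit of type at least $\ell_i$. Assign the remaining days arbitrarily. This schedules the packing instance, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:reflect} with $M=m$, $W=\lfloor\sqrt m/2\rfloor$ and $K=c\log W/(\log\log\log W)^2$. Its hypothesis is Fact~\ref{fact:fetik} with $m'=M'-W$.
\end{proof}

\section{Conclusion.}

For minimum period $m$, both density gaps lie between $(\log m)^{1-o(1)}/m$ and $O((\log m)^{8/3}/m)$. The exact order remains open, and we expect the lower bound to be nearly right.

\begin{conjecture}
Both $\gamma_c(m)$ and $\gamma_p(m)$ are $\Theta((\log m)/m)$.
\end{conjecture}

Our construction pays $(\log m)^{2/3}$ for every pair consisting of a class and a frequency band. Better balancing within a class could bring the exponent down to $2$ at best. Going further seems to require canceling each band only once across all classes.

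\appendix

\section{Omitted Proofs in Section \ref{sec:round}.}\label{app}

\subsection{Proof of Lemma \ref{lem:arcs}.}

\begin{proof}
Write $w,\varphi,r,\eta,\delta$ for $w_s,\varphi_s,r_{s,k},\eta_{s,k},\delta_k$. The operator $\Pi_k$ is convolution on $\mathbb R$ with a kernel $\kappa$ of integral zero that satisfies
\[
|\kappa(y)|+2^{-k}|\kappa'(y)|\lesssim2^k(1+2^k|y|)^{-6}.
\]
Put $l=\max(w,2^{-k})\le4$. For real $z$ define
\[
\omega_z(t)=l^{-1}\big(1+|t-\theta^{-1}(z)|/l\big)^{-4},\qquad g_z=\varphi(\theta-z)\,\theta' .
\]

Let $h$ be supported within $O(l)$ of $\theta^{-1}(z)$, let $D$ be bounded, and let $\tilde\kappa$ be either $\kappa$ or $2^{-k}\kappa'$. If $r\le1$ and $\int|h|\lesssim1$, then the kernel bound gives
\begin{equation}\label{eq:coarse}
|\tilde\kappa*(hD)|\lesssim\|D\|_\infty\,\omega_z .
\end{equation}
If $r>1$, $|h|\lesssim w^{-1}$ and $|h'|\lesssim w^{-2}$, then
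\begin{equation}\label{eq:fine}
|\tilde\kappa*(hD)|\lesssim\big(\|\tilde\kappa*D\|_\infty+r^{-1}\|D\|_\infty\big)\,\omega_z .
\end{equation}
To see this, write $h(t-y)=h(t)+(h(t-y)-h(t))$ in the convolution. The difference is $O(w^{-2}|y|)$, and it vanishes unless $t$ or $t-y$ lies in the support of $h$.

We deduce three pointwise estimates, where $z'=z+1+c$:
\begin{align}
|\Pi_kg_z|&\lesssim\eta\,\omega_z,\label{eq:p1}\\
|\Pi_k(g_{z+w}-g_{z-w})|&\lesssim\eta\min(1,r)\,\omega_z,\label{eq:p2}\\
|\Pi_k(g_{z'}(\cdot+a)-g_z)|&\lesssim\eta\min\big(1,2^k(\eps+|c|)\big)\big(\omega_z+\omega_{z'}(\cdot+a)\big).\label{eq:p3}
\end{align}

For \eqref{eq:p1}, take $h=\varphi(\theta-z)$ and $D=\theta'$, and use $|\kappa*\theta'|\le b_k$.

For $r>1$, \eqref{eq:p2} follows from \eqref{eq:p1}. For $r\le1$, the function $g_{z+w}-g_{z-w}$ is the derivative of a function bounded by $1$ and supported within $O(w)$ of $\theta^{-1}(z)$. Apply \eqref{eq:coarse} with $\tilde\kappa=2^{-k}\kappa'$.

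If $2^k(\eps+|c|)\ge1$, then \eqref{eq:p3} follows from \eqref{eq:p1}. Otherwise, put
\[
D=\Delta G-c,\qquad h=\int_0^1\varphi(\theta-z+yD)\,dy .
\]
Since $\theta(\cdot+a)-z'=\theta-z+D$, we have $g_{z'}(\cdot+a)-g_z=(hD)'$. Here $|D|\le\eps+|c|\le l$. The derivative of $\theta+yD$ is a convex combination of $\theta'$ and $\theta'(\cdot+a)$, so it lies in $[1/4,2]$. Thus $h$ satisfies the hypotheses of \eqref{eq:coarse} or \eqref{eq:fine}, as appropriate. Bernstein's inequality gives $2^{-k}\|\kappa'*D\|_\infty\lesssim\|\Pi_k\Delta G\|_\infty\le\eps b_k$. This proves \eqref{eq:p3}.

Now let $g$ be $f_{I,s}$ or $v_I$, and write $R_kg=\delta\Pi_kg+\Pi_k(g-g(\cdot+a))$. In the second term, pair visit $n-1$ with the translate of visit $n$. One term is left over at each end of $I$. By \eqref{eq:marks} and \eqref{eq:p1}--\eqref{eq:p3}, $|R_kg|$ is at most $O(\eta)$ times a periodized weighted sum of the functions $\omega_{z_{n,s}}$ and $\omega_{z_{n,s}}(\cdot+a)$. The weights are as follows.
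\begin{itemize}
\item Each pair $n-1,n\in I$ contributes weight $\delta+\min(1,2^kp_n)$.
\item Each end of $I$ contributes weight $1$ if $g=f_{I,s}$, and weight $\min(1,r)$ if $g=v_I$.
\end{itemize}

By \eqref{eq:jumps}, or trivially if $\delta=1$, any $\ell$ consecutive pairs have total weight
\[
O\big(\delta\ell+\min(1,2^k\max p_n)\big).
\]
An arc of length $\asymp1/\delta$ contains the visits of $O(1)$ index intervals of length $O(1/\delta)$, and these have total weight $O(1)$. Each $\omega_z$ has integral $O(1)$, width $l\lesssim1/\delta$, and summable tails. This proves the bounds on arcs in (a) and (b).

Inside a stage-$s$ segment, $p_n\lesssim\rho+w$. The total weight for $v_I$ is therefore $O(\delta(T_s-1)+\min(1,r))$, which completes (b).

For (c), the total weight is $O(\delta L)$. When $U$ is uniform, each $x_{n,s}$ has density $O(1/L)$ on the circle. Each periodized function $\omega_{z_{n,s}}$ thus has expectation $O(1/L)$ at every point.
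\end{proof}

\subsection{Proof of Lemma \ref{lem:pair}.}

\begin{proof}
Write $\delta=\delta_k$ and $\eta=\eta_{s,k}$. Let $\tilde\chi$ be a smooth cutoff at scale $2^k$ that equals $1$ on the support of $\chi_k$ and vanishes outside $2^k/3\le|\xi|\le3\cdot2^k$. Let $\Phi$ have transform
\[
\hat\Phi(\xi)=\frac{\mu(\xi)\tilde\chi(\xi)}{\delta+1-e(a\xi)} .
\]
Then $\mu[\Pi_kg]=(R_kg)*\Phi$ on the circle, and $|\hat\Phi|+\delta|\hat\Phi'|\lesssim\Gamma/(\beta+d)$ on $\Omega_k$.

Put $V(y)=1+\delta L(1-e(y/L))$. Since $1-e(y/L)$ has nonnegative real part,
\[
|V(y)|\gtrsim1+\delta\operatorname{dist}(y,L\Z).
\]
The transform of $V\Phi$ is $\hat\Phi(\xi)+\delta L(\hat\Phi(\xi)-\hat\Phi(\xi-1/L))$. It is supported in $\Omega_k$, and its modulus is $O(\Gamma/(\beta+d))$.

Let $h(y)=R_kf_{I,s}(t-y)$, so that
\[
\mu[\Pi_kf_{I,s}](t)=\int_0^L\frac hV\cdot V\Phi .
\]
By Lemma~\ref{lem:arcs}(a), the integral of $|h/V|$ over the $n$th arc from the origin is $O(\eta/(1+|n|))$. Fact~\ref{fact:gal} gives $\int_B|\widehat{h/V}|^2d\xi\lesssim\delta\eta^2$ for every interval $B$ of length at most $\delta$. Apply Parseval's identity, and then Cauchy--Schwarz on each such interval in $\Omega_k$. Since $\Gamma/(\beta+d)$ is slow, this proves the first estimate.

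For the second estimate, let $I$ be the whole range. Cauchy--Schwarz and Lemma~\ref{lem:arcs}(a) give
\[
\Big|\int_0^Lh\Phi\Big|^2\le\int_0^L\frac{|h|}{|V|^2}\cdot\int_0^L|h||V\Phi|^2\lesssim\eta\int_0^L|h||V\Phi|^2 .
\]
By Lemma~\ref{lem:arcs}(c) and Parseval's identity, the expectation is
\[
\lesssim\eta^2\delta\int_{\Omega_k}\frac{\Gamma^2}{(\beta+d)^2}\,d\xi\asymp\eta^2\int_{\Omega_k}\Gamma^2u\,d\xi .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:low}.}

\begin{proof}
Each unit interval contains $O(1)$ visits and $p_n\le7$, so $\pi\lesssim1$. Each $x_{n,0}$ has density $O(1/L)$ on the circle, and $\sum_{n=1}^Mp_n\lesssim\rho L$. Hence $\E\pi(t)\lesssim\rho$.

Fix $t$, and choose $n_0$ with $|x_{n_0,0}-t|\lesssim1$. Compare the sums
\[
\sum_n\varphi_0(\theta(t)-z_{n,0})\qquad\text{and}\qquad\sum_n\varphi_0\big(\theta(t)-z_{n_0,0}-(n-n_0)\big)=1 .
\]
Only indices with $|n-n_0|\lesssim1$ contribute to either sum. For these, the arguments differ by $O(\pi(t))$, by \eqref{eq:marks}. Since $\varphi_0$ is Lipschitz, $|f_0(t)-\theta'(t)|\lesssim\pi(t)$.

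It remains to show that $|\Pi_\lo f_s(t)-1/a|\lesssim\pi(t)$ for every $s$. The density $f_s$ is an average, over $y$ in the support of $\varphi_s$, of the counting measures of the sequences $t_n=\theta^{-1}(z_{n,s}+y)$. As in \eqref{eq:gaps}, we have $|t_n-t_{n-1}-a|\lesssim p_n$. Also $|t_n-x_{n,0}|\lesssim1$.

Let $\kappa$ be the Schwartz kernel of $\Pi_\lo$. Its transform equals $1$ at $0$ and vanishes at the other multiples of $1/a$. Poisson summation therefore gives
\[
\sum_n\kappa\big(t-t_{n_0}-(n-n_0)a\big)=1/a .
\]
Replacing the $n$th argument by $t-t_n$ changes that term by $O((1+|n-n_0|)^{-6})$ times the sum of the $p_{n'}$ with $n'$ between $n_0$ and $n$. The total change is $O(\pi(t))$.
\end{proof}

\end{document}
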